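\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\tX}{\widetilde{\mathfrak{X}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
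\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cfb}{\mathscr{C}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\cf}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\newcommand{\stars}{\[\ast\ast\ast\]}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title{A short proof of the restriction theorem for twisted conformal blocks
on totally ramified orbicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Gao, Liu, and Zhu that
identifies the twisted conformal blocks of generalized Verma modules with the
twisted restricted conformal blocks of their bottom levels. We consider the
linear functionals on the untwisted modules whose one-point functions are
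rational. An intersection of two tensor products of vector spaces shows that
they form a twisted module at every branch point. Both kinds of conformal
blocks are maps into this module, so the theorem reduces to the universal
property of a generalized Verma module. No Lie bracket, enveloping algebra, or
ordered spanning set is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A conformal block of a vertex operator algebra (VOA) $V$ is an invariant linear
functional on a tensor product of $V$-modules. The main theorem of Gao, Liu,
and Zhu \cite[Theorem 1]{GLZ} says that, on a totally ramified orbicurve,
twisted generalized Verma modules at the branch points can be traded for their
bottom levels. We call it the \emph{restriction theorem}. Our purpose is to
prove it by an argument that uses little besides the definitions.

\subsection{History of the restriction theorem}

For affine Lie algebras, statements of this kind are part of the classical
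theory \cite{TUY,Bea}. For a general VOA on the three-pointed line, the theorem
amounts to the fusion rules formula of I.~Frenkel and Zhu \cite{FZ}, in the
form proved by Li \cite{Li99}; see also \cite{Liu23} and, for twisted modules,
\cite{GLZI}. The hard part is to extend a functional from the bottom levels,
because the extension has to respect the Jacobi identity. Three methods have
been used.

The first method is to \emph{extend along monomials}. In
\cite[Theorem 5.19]{GLZ}, modes at the branch points are lifted to the chiral
Lie algebra and moved to the unramified points. This rests on a description of
the associated graded of that Lie algebra, and on a presentation of the Verma
module through a completed enveloping algebra. In the arXiv version, to which
we refer, compatibility with the Jacobi relations is deduced in one line from
the expansions of the lifts at the branch points. Since the lifts act at the
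unramified points, this step needs a further argument. Liu \cite{Liu24} treats
one restricted point on the three-pointed line by explicit spanning elements.

The second method is to \emph{induce and then pass to a quotient}. Gibney and
Krashen \cite{GK} first compute the coinvariants of an induced Lie algebra
module. They then prove that imposing the vacuum and Jacobi identities does not
change these coinvariants \cite[Theorem B]{GK}. Their results include a
restriction theorem for the trivial group \cite[Corollary 5.3.4]{GK}, and also
cover nodes and negative weights.

The third method is to \emph{find a module inside the dual space}. It goes back
to Huang and Lepowsky \cite{HL}. On the projective line, Li defined such a
module by a rationality condition \cite{Li02} and used it to reprove the fusion
rules formula \cite{Li01}; see \cite{LS} for a twisted version and
\cite[\S3]{C1} for several points. In arbitrary genus, and without twisting,
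Gui and Zhang \cite{GZ} construct it as the \emph{dual fusion product}, by
analytic propagation of partial conformal blocks.

We follow the third method, and the idea of the module defined below belongs to
these authors. Our contribution is a short algebraic proof of the module axioms
that is the same for every genus and every twist, and the resulting proof of
the restriction theorem.

\subsection{Main results}

Consider a datum
$\Sigma=(\mathfrak{x}\colon\tX\to\X,\pp_\bullet,\qq_\diamond,M^\bullet,N^\diamond)$
as in \cite{GLZ}. Here $\mathfrak{x}$ is a totally ramified orbicurve whose
Galois group acts on $V$. A nonempty tuple $\pp_\bullet$ of distinct unramified
points carries admissible $V$-modules $M^\bullet$. The branch points
$\qq_\diamond$, with Deck generators $g_\diamond$, carry admissible
$g_\diamond$-twisted modules $N^\diamond$. Replacing $N^\diamond$ by the bottom
levels $U^\diamond$ gives a datum $\Sigma(0)$. Restriction of functionals is a
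linear map
\[
  \pi\colon\Cfb(\Sigma)\longrightarrow\Cfb(\Sigma(0))
\]
from \textbf{twisted conformal blocks} to \textbf{twisted restricted conformal
blocks} (Definition~\ref{def:blocks}). We prove the following (see
Theorems~\ref{thm:inj} and~\ref{thm:surj} and Corollary~\ref{cor:rational}).

\begin{THM}[Gao--Liu--Zhu]\label{thm:main}
If the modules $N^\diamond$ are generated by their bottom levels, for instance
if they are lowest-weight modules, then $\pi$ is injective. If they are the
generalized Verma modules of their bottom levels, then $\pi$ is bijective.
In particular, $\pi$ is bijective whenever $V$ is $g_\diamond$-rational and the
modules $N^\diamond$ are irreducible.
\end{THM}

The bottom levels need not be irreducible or finite-dimensional. That
$\pp_\bullet$ is nonempty is implicit in \cite{GLZ}, where
$\X\setminus\pp_\bullet$ is used as an affine curve. The theorem is false
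without it (Example~\ref{eg:empty}).

\stars

Write $M$, $N$, and $U$ for the tensor products of the families $M^\bullet$,
$N^\diamond$, and $U^\diamond$. Let $W\subseteq M^*$ consist of the functionals
whose one-point functions are rational, regular away from the marked points,
and of bounded pole order at the branch points (Definition~\ref{def:W}).
Theorem~\ref{thm:main} comes from the following statement (see
Theorem~\ref{thm:module} and Proposition~\ref{prop:hom}).

\begin{THM}\label{thm:main2}
Expanding one-point functions at the branch points gives $W$ commuting
$g_\diamond$-twisted $V$-module structures, and there is a commutative diagram
\[
\begin{tikzcd}
  \Cfb(\Sigma)\ar[r,"\sim"]\ar[d,"\pi"'] &
  \Hom_V(N,W)\ar[d,"\text{\upshape restriction}"]\\
  \Cfb(\Sigma(0))\ar[r,"\sim"] & \Hom_{\le0}(U,W).
\end{tikzcd}
\]
Here $\Hom_V$ denotes the maps that commute with all modes at the branch
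points, and $\Hom_{\le0}$ those that commute with the modes of degree $\le0$.
\end{THM}

The reason that $W$ is a module is the following. After multiplication by a
locality factor, a two-point function has poles of bounded order in each
variable. Rational functions with bounded poles form a finite-dimensional space
$E$, so the product lies in
\[
  \bigl(\C\ls{x}\otimes E\bigr)\cap\bigl(E\otimes\C\ls{y}\bigr)=E\otimes E.
\]
It is therefore a finite sum of products of rational functions of one variable.
These can be expanded at a branch point, where they satisfy the same identities
as at an unramified point.

This single observation does the work of both stages of the second method, and
of analytic propagation in the third. We never use the bracket or the
associated graded of the chiral Lie algebra, the Poincar\'e--Birkhoff--Witt
theorem, or propagation of vacua.

\subsection{Outline of this paper}

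In \S\ref{sec:prelim}, we write the definitions in one global coordinate and
record two standard lemmas. In \S\ref{sec:W}, we construct the module $W$. In
\S\ref{sec:restriction}, we deduce the restriction theorem.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation. Nothing in it is new.

\subsection{Conventions on algebraic geometry}

Curves are smooth, projective, and connected over $\C$, and tensor products are
over $\C$. We fix a \textbf{totally ramified orbicurve}
$\mathfrak{x}\colon\tX\to\X$, that is, a Galois covering with cyclic group $G$
of order $T$ in which each branch point has one preimage. As in \cite{GLZ}, if
$G$ is trivial, any finite set may be declared the set of branch points.

\subsubsection*{Terminology and notations}
\begin{description}
\item[$P$, $Q$, $S$] $Q$ is the set of branch points, $P$ is a \emph{nonempty}
  finite subset of $\X\setminus Q$, and $S=P\sqcup Q$.
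\item[$K$] the function field of $\tX$. The function field of $\X$ is $K^G$.
\item[$R$] the ring of regular functions on the affine curve $\X\setminus S$.
\item[$t$, $\partial$] a fixed function $t\in K^G$ with a simple zero at every
  point of $S$, and the derivation $\partial=d/dt$ of $K$. Other zeros of $t$
  are allowed.
\item[$\iota_\fs$] for $\fs\in S$, the expansion
  $K\hookrightarrow\C\ls{z^{1/T}}$ in $z=t$ at a chosen point over $\fs$, using
  a chosen root $t^{1/T}$ if $\fs\in Q$. It is a field embedding with
  $\iota_\fs\partial=\partial_z\iota_\fs$. It maps $K^G$ into $\C\ls{z}$, and
  all of $K$ if $\fs\in P$. We also write $f_\fs(z)=\iota_\fs f$.
\item[$E_d$] the space of $u\in K^G$ such that the form $u\,dt$ is regular on
  $\X\setminus S$ and has poles of order at most $d$ at the points of $Q$.
\end{description}

\begin{lemma}\label{lem:curves}
Let $d\ge0$.
\begin{enumerate}
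\item[\textup{(i)}] The expansion map
  $R\to\prod_{\qq\in Q}\C\ls{z}/z^d\C\ps{z}$ is surjective.
\item[\textup{(ii)}] \textup{(Strong residue theorem \cite{Tate},
  \cite[\S9.2]{FBZ}.)} Let $u_\pp\in\C\ls{z}$ for $\pp\in P$. Suppose that
  $\sum_{\pp\in P}\Res_z f_\pp(z)u_\pp=0$ for every $f\in R$ vanishing to order
  at least $d$ at each point of $Q$. Then some $u\in E_d$ has
  $\iota_\pp u=u_\pp$ for all $\pp\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $\X\setminus P$ is affine. For (ii), choose $e$ with all
$z^eu_\pp\in\C\ps{z}$. The quotient of $\prod_{\pp}\C\ls{z}/z^e\C\ps{z}$ by the
expansions of the functions $f$ is $H^1(\X,\cO(-dQ-eP))$, and the residue
pairing with $(u_\pp)$ is a functional on it. By Serre duality, this functional
is the residue pairing with a form $u\,dt\in H^0(\X,\Omega(dQ+eP))$.
\end{proof}

\subsection{Vertex operator algebras and their twisted modules}

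Let $V=\bigoplus_{k\ge0}V_k$ be a VOA on which $G$ acts by automorphisms. By an
\textbf{eigenvector} we mean a homogeneous vector of $V$ that is an eigenvector
of $G$. These span $V$.

Let $g\in G$. A \textbf{weak $g$-twisted $V$-module} is a vector space $L$ with
operators $Y(a,z)=\sum_{n\in\frac1T\Z}a_{(n)}z^{-n-1}$, linear in $a\in V$,
subject to the following axioms. For all $w\in L$ and all eigenvectors $a,b$,
where $ga=e^{2\pi ir/T}a$, we have
\begin{equation}\label{eq:field}
  Y(\vac,z)=\id,\qquad Y(a,z)w\in z^{-r/T}L\ls{z},
\end{equation}
and, for all $m\in\frac rT+\Z$ and $n\in\Z$, the \textbf{twisted Jacobi
identity}
\begin{multline}\label{eq:jacobi}
  \Res_x x^m\bigl((x-y)^nY(a,x)Y(b,y)-(-y+x)^nY(b,y)Y(a,x)\bigr)w\\
  =\sum_{j\ge0}\binom mj y^{m-j}\,Y(a_{(n+j)}b,y)w.
\end{multline}
Binomials are expanded in nonnegative powers of the second summand.

The next reformulation is due to Bakalov and Milanov \cite{BM}; see also
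\cite[\S2.4]{Bak}. We include the proof, and write
$\partial^{(k)}=\partial^k/k!$.

\begin{lemma}\label{lem:BM}
Assume \eqref{eq:field}. Let $a,b$ be eigenvectors, and let $\ell\ge0$ be such
that $a_{(n)}b=0$ for $n\ge\ell$. Then \eqref{eq:jacobi} holds for all $m,n,w$
if and only if
\begin{gather}
  (x-y)^\ell\,[Y(a,x),Y(b,y)]=0,\label{eq:local}\\
  Y(a_{(\ell-1-k)}b,y)w
  =\partial_x^{(k)}\bigl((x-y)^\ell Y(a,x)Y(b,y)w\bigr)\big|_{x=y}
  \qquad(k\ge0,\ w\in L).\label{eq:product}
\end{gather}
\end{lemma}
\begin{proof}
The cases $n\ge\ell$ of \eqref{eq:jacobi} are equivalent to \eqref{eq:local}.
Assume them. Then the powers of both variables in
$C=(x-y)^\ell Y(a,x)Y(b,y)w$ are bounded below, and $x^mC$ involves only
integral powers of $x$. For $n=\ell-1-k$, the left side of \eqref{eq:jacobi} is
\[
  \Res_x\bigl((x-y)^{-k-1}-(-y+x)^{-k-1}\bigr)x^mC
  =\partial_x^{(k)}(x^mC)\big|_{x=y}
  =\sum_{j=0}^k\binom mj y^{m-j}\,\partial_x^{(k-j)}C\big|_{x=y}.
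\]
So \eqref{eq:product} implies \eqref{eq:jacobi} term by term, and the converse
follows by induction on $k$.
\end{proof}

A \textbf{mode} is an operator $a_{(n)}$ with $a$ an eigenvector and
$n\in\frac rT+\Z$. Its \textbf{degree} is $\wt a-n-1$. A weak module is
\textbf{admissible} if it has a $\frac1T\Z_{\ge0}$-grading that each mode shifts
by its degree. The piece of degree $0$ is the \textbf{bottom level}. Modes of
negative degree annihilate it, and modes of degree $0$ make it a module over
the twisted Zhu algebra $A_g(V)$.

The \textbf{generalized Verma module} $\sfM(U_0)$ of an $A_g(V)$-module $U_0$
is admissible and is generated by its bottom level $U_0$. It is characterized
by its \emph{universal property} \cite[Theorem 6.2]{DLM}: if $L$ is a weak
$g$-twisted module, every linear map $U_0\to L$ commuting with the modes of
degree $\le0$ extends uniquely to a module homomorphism $\sfM(U_0)\to L$. A
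\textbf{lowest-weight module} is a quotient of $\sfM(U_0)$ with bottom level
$U_0$, where $U_0$ is irreducible.

\subsection{Twisted conformal blocks and their restricted version}

Let $\cV$ be the vertex algebra bundle on $\tX$, and $\cV^G$ its descent to
$\X\setminus Q$ \cite{FBZ,FS}. The function $t$ is $G$-invariant and is a local
coordinate on a dense open set, so it trivializes $\cV$ equivariantly there.
Hence the rational sections of $\cV^G\otimes\Omega$ are the expressions
$\sigma\,dt$ with $\sigma\in(V\otimes K)^G$. Put
\begin{align*}
  \Gamma&=\bigl\{\sigma\in(V\otimes K)^G\bigm|
    \sigma\,dt\text{ is a regular section over }\X\setminus S\bigr\},\\
  \Gamma_{\le0}&=\Bigl\{\sigma\in\Gamma\Bigm|(\id\otimes\iota_\qq)\sigma\in
    \textstyle\bigoplus_kV_k\otimes z^{k-1}\C\ps{z^{1/T}}
    \text{ for all }\qq\in Q\Bigr\}.
\end{align*}
The space $\Gamma$ is an $R$-module. Every character of $G$ occurs in $K$, and
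poles on $\X\setminus S$ can be cleared by nonzero elements of $R$. We can
therefore fix, for each eigenvector $a$,
\[
  h_a\in K^\times\qquad\text{with}\qquad a\otimes h_a\in\Gamma.
\]
In particular, $\Gamma$ spans $V\otimes K$ over $K$. If $g_\qq$ is the Deck
generator at $\qq$ and $g_\qq a=e^{2\pi ir/T}a$, the invariance of
$a\otimes h_a$ says that $\iota_\qq h_a\in z^{r/T}\C\ls{z}$.

Attach an admissible $V$-module $M^\pp$ to each $\pp\in P$, and an admissible
$g_\qq$-twisted module $N^\qq$ with bottom level $U^\qq$ to each $\qq\in Q$.
Our coordinates identify them with the coordinate-free fibers of \cite{FS,GLZ}.
Set
\[
  M=\bigotimes_{\pp\in P}M^\pp,\qquad
  N=\bigotimes_{\qq\in Q}N^\qq,\qquad
  U=\bigotimes_{\qq\in Q}U^\qq\subseteq N,
\]
and let $Y_\fs$ be the vertex operator acting on the factor at $\fs$. For
$\sigma=\sum_ia_i\otimes f_i\in V\otimes K$, put
\begin{equation}\label{eq:action}
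  Y_\fs(\sigma,z)=\sum_i(\iota_\fs f_i)\,Y_\fs(a_i,z),\quad
  \sigma_P=\sum_{\pp\in P}\Res_zY_\pp(\sigma,z),\quad
  \sigma_Q=\sum_{\qq\in Q}\Res_zY_\qq(\sigma,z).
\end{equation}
If $\sigma\in\Gamma_{\le0}$, then $\sigma_Q$ involves only modes of degree
$\le0$, and so preserves $U$.

\begin{definition}\label{def:blocks}
The space $\Cfb(\Sigma)$ of \textbf{twisted conformal blocks} consists of the
functionals $\varphi\in(M\otimes N)^*$ such that
\begin{equation}\label{eq:ward}
  \varphi(\sigma_P\mu\otimes\nu)+\varphi(\mu\otimes\sigma_Q\nu)=0
\end{equation}
for all $\mu\in M$, $\nu\in N$, and $\sigma\in\Gamma$. The space
$\Cfb(\Sigma(0))$ of \textbf{twisted restricted conformal blocks} is defined in
the same way, with $U$ and $\Gamma_{\le0}$ in place of $N$ and $\Gamma$.
\end{definition}

These are the definitions of \cite{GLZ}. The twisted chiral Lie algebra and its
constrained subalgebra consist of the classes of $\Gamma\,dt$ and
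$\Gamma_{\le0}\,dt$ modulo the image of the connection, and a class acts through
any representative.\footnote{One may instead impose the constraint on the local
classes. This could only shrink $\Cfb(\Sigma(0))$, and $\pi$ would still map
into it, so Theorem~\ref{thm:main} for our definition implies the theorem for
that one.}

\section{The module of meromorphic functionals}\label{sec:W}

In this section, we put twisted vertex operators on a subspace of $M^*$. The
modules $N^\qq$ play no role.

\subsection{One-point functions}

\begin{definition}\label{def:W}
A functional $\lambda\in M^*$ is \textbf{meromorphic} if for every
$\sigma\in\Gamma$ there is a \textbf{bound} $d\ge0$ with the following property:
for every $\mu\in M$, there is a function $\cf\lambda\sigma\mu\in E_d$ such that
\begin{equation}\label{eq:atP}
  \iota_\pp\cf\lambda\sigma\mu=\lambda\bigl(Y_\pp(\sigma,z)\mu\bigr)
  \qquad\text{for all }\pp\in P.
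\end{equation}
We denote the space of meromorphic functionals by $W$.
\end{definition}

A rational function is determined by its expansion at one point. Thus
$\cf\lambda\sigma\mu$ is unique and is linear in $\lambda$ and $\mu$. For the
same reason it extends $K$-linearly to all $\sigma\in V\otimes K$, with values
in $K$, and \eqref{eq:atP} remains true. For $\qq\in Q$, define
\begin{equation}\label{eq:atQ}
  \bigl(Y_\qq(\sigma,z)\lambda\bigr)(\mu):=\iota_\qq\cf\lambda\sigma\mu.
\end{equation}
We identify $a\in V$ with $a\otimes1$, and use the notation \eqref{eq:action}
on $W$ as well.

Since $\cf\lambda\vac\mu=\lambda(\mu)$, we have $Y_\qq(\vac,z)=\id$. For an
eigenvector $a$ with $g_\qq a=e^{2\pi ir/T}a$, we have
$\cf\lambda a\mu\in h_a^{-1}E_d$ with $d$ independent of $\mu$, so
$Y_\qq(a,z)\lambda\in z^{-r/T}M^*\ls{z}$. This gives \eqref{eq:field} as soon as
the coefficients are known to lie in $W$.

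\subsection{Two-point functions}

We expand the first factor of $K\otimes K$ in the variable $x$ and the second
in $y$. Fix the following:
\begin{itemize}
\item $\lambda\in W$, two elements $\sigma=\sum_i a_i\otimes u_i$ and
  $\tau=\sum_j b_j\otimes v_j$ of $\Gamma$, and a bound $d$ for both;
\item $\ell\ge0$ such that $(a_i)_{(n)}b_j=0$ for all $i,j$ and all $n\ge\ell$;
\item a nonconstant function $f\in K^G$ that is regular at the points of $S$.
\end{itemize}
Put $E=E_d+fE_d+\dots+f^\ell E_d$.

\begin{lemma}\label{lem:two}
For every $\mu\in M$, there is $F\in E\otimes E$ such that, for all $\pp\in P$,
\begin{align}
  (\iota_\pp\otimes\id)F
    &=(f_\pp(x)-f)^\ell\,\cf\lambda\tau{Y_\pp(\sigma,x)\mu},\label{eq:A}\\
  (\id\otimes\iota_\pp)F
    &=(f-f_\pp(y))^\ell\,\cf\lambda\sigma{Y_\pp(\tau,y)\mu}.\label{eq:B}
\end{align}
\end{lemma}
\begin{proof}
Call the right sides $A_\pp\in E\ls{x}$ and $B_\pp\in E\ls{y}$. Let
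$\pp,\pp'\in P$. Expanding the coefficients by \eqref{eq:atP} gives
\begin{align*}
  \iota_{\pp'}A_\pp&=(f_\pp(x)-f_{\pp'}(y))^\ell\,
    \lambda\bigl(Y_{\pp'}(\tau,y)Y_\pp(\sigma,x)\mu\bigr),\\
  \iota_\pp B_{\pp'}&=(f_\pp(x)-f_{\pp'}(y))^\ell\,
    \lambda\bigl(Y_\pp(\sigma,x)Y_{\pp'}(\tau,y)\mu\bigr).
\end{align*}
These two series are equal. For $\pp\ne\pp'$, the operators commute. For
$\pp=\pp'$, use \eqref{eq:local} in $M^\pp$ and the fact that $x-y$ divides
$f_\pp(x)-f_\pp(y)$ in $\C\ps{x,y}$.

The powers of $y$ in $B_{\pp'}$ are bounded below. Hence the coefficients of
$A_\pp$ have poles of uniformly bounded order at each $\pp'\in P$. Their other
poles are bounded by the definition of $E$. As $\X$ is projective, they span a
finite-dimensional space, which means that $A_\pp\in\C\ls{x}\otimes E$. In the
same way, $B_{\pp'}\in E\otimes\C\ls{y}$. The common series therefore lies in
\[
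  \bigl(\C\ls{x}\otimes\iota_{\pp'}E\bigr)\cap
  \bigl(\iota_\pp E\otimes\C\ls{y}\bigr)=\iota_\pp E\otimes\iota_{\pp'}E.
\]
Write it as $(\iota_\pp\otimes\iota_{\pp'})F$. Expansions are injective, so
$(\iota_\pp\otimes\id)F=A_\pp$ and $(\id\otimes\iota_{\pp'})F=B_{\pp'}$. The
first equation shows that $F$ does not depend on $\pp'$, and the second that it
does not depend on $\pp$.
\end{proof}

\subsection{The twisted module structures}

\begin{theorem}\label{thm:module}
For each $\qq\in Q$, the pair $(W,Y_\qq)$ is a weak $g_\qq$-twisted $V$-module.
Modes at distinct branch points commute.
\end{theorem}
\begin{proof}
We keep the notation of Lemma~\ref{lem:two} and expand $F$ at branch points.

\emph{Step 1: $W$ is stable.}
Write $Y_\qq(\tau,y)\lambda=\sum_{n\ge-d}\lambda_ny^n$ with $\lambda_n\in M^*$.
By \eqref{eq:A} and \eqref{eq:atQ},
\[
  (\iota_\pp\otimes\iota_\qq)F
  =(f_\pp(x)-f_\qq(y))^\ell\sum_n\lambda_n\bigl(Y_\pp(\sigma,x)\mu\bigr)y^n
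\]
in $\C\ps{x,y}[x^{-1},y^{-1}]$. Define $c_n\in K^G$ by dividing in the field
$K^G\ls{y}$:
\begin{equation}\label{eq:cn}
  \sum_nc_ny^n=(f-f_\qq(y))^{-\ell}\,(\id\otimes\iota_\qq)F.
\end{equation}
Then $\iota_\pp c_n=\lambda_n(Y_\pp(\sigma,x)\mu)$ for all $\pp\in P$. In
particular, $c_n$ does not depend on $f$. Since
$(\id\otimes\iota_\qq)F\in y^{-d}E\ps{y}$, the binomial series gives
\[
  c_n\in\sum_{i=0}^{n+d}(f-f(\qq))^{-\ell-i}E.
\]
This space does not depend on $\mu$, so the poles of $c_n\,dt$ at $Q$ are
bounded independently of $\mu$. Moreover, $c_n\,dt$ is regular at every point
$\rr\notin S$ at which $f$ is regular and $f(\rr)\ne f(\qq)$, and $f$ can be
chosen to suit any given $\rr$. As $\sigma\in\Gamma$ was arbitrary, we get
$\lambda_n\in W$ and $\cf{\lambda_n}\sigma\mu=c_n$. Taking $\tau=b\otimes h_b$
and dividing by $\iota_\qq h_b$ shows that the modes of each eigenvector $b$
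preserve $W$. So \eqref{eq:field} holds.

\emph{Step 2: commutativity and locality.}
Let $a,b$ be eigenvectors. Take $\sigma=a\otimes h_a$ and $\tau=b\otimes h_b$,
and put $H=(h_a^{-1}\otimes h_b^{-1})F\in K\otimes K$. Expanding the
coefficients of \eqref{eq:cn} at $\qq'\in Q$ gives the first line of
\begin{equation}\label{eq:QQ}
\begin{aligned}
  (\iota_{\qq'}\otimes\iota_\qq)H
  &=(f_{\qq'}(x)-f_\qq(y))^\ell\,
     \bigl(Y_{\qq'}(a,x)Y_\qq(b,y)\lambda\bigr)(\mu)\\
  &=(f_{\qq'}(x)-f_\qq(y))^\ell\,
     \bigl(Y_\qq(b,y)Y_{\qq'}(a,x)\lambda\bigr)(\mu).
\end{aligned}
\end{equation}
The second line follows in the same way from \eqref{eq:B}, with the two
variables exchanged. If $\qq'\ne\qq$, choose $f$ with $f(\qq')\ne f(\qq)$. The
first factor is then a unit of $\C\ps{x,y}$, so the two vertex operators
commute. If $\qq'=\qq$, choose $f=t$. Then \eqref{eq:QQ} is \eqref{eq:local}
for $Y_\qq$.

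\emph{Step 3: the product formula.}
Keep $f=t$. For $k\ge0$, let $H_k$ be the image of
$(\partial^{(k)}\otimes\id)H$ under the multiplication map $K\otimes K\to K$.
For every $\fs\in S$,
\begin{equation}\label{eq:diag}
  \iota_\fs H_k
  =\partial_x^{(k)}\bigl((\iota_\fs\otimes\iota_\fs)H\bigr)\big|_{x=y=z}.
\end{equation}
Pick $\pp\in P$. By \eqref{eq:B}, we have
$(\iota_\pp\otimes\iota_\pp)H=(x-y)^\ell\lambda(Y_\pp(a,x)Y_\pp(b,y)\mu)$. So
\eqref{eq:diag} at $\pp$, together with \eqref{eq:product} in the module
$M^\pp$, gives
\[
  H_k=\cf\lambda{a_{(\ell-1-k)}b}\mu.
\]
Expand this equality of rational functions at $\qq$. By \eqref{eq:diag},
\eqref{eq:QQ}, and \eqref{eq:atQ}, the result is \eqref{eq:product} for $Y_\qq$
and $w=\lambda$, evaluated at the arbitrary vector $\mu$. Lemma~\ref{lem:BM}
now gives the twisted Jacobi identity.
\end{proof}

\section{Restrictions of conformal blocks}\label{sec:restriction}

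In this section, we identify both kinds of conformal blocks with maps into $W$
and deduce Theorem~\ref{thm:main}.

\subsection{Conformal blocks as homomorphisms}

For a functional $\varphi$ on $M\otimes N$ or on $M\otimes U$, define its
transpose by $\varphi^\flat(\nu)=\varphi(-\otimes\nu)\in M^*$. Recall that
$\Hom_V(N,W)$ consists of the linear maps commuting with all modes at all
$\qq\in Q$, and $\Hom_{\le0}(U,W)$ of those commuting with all such modes of
degree $\le0$.

\begin{proposition}\label{prop:hom}
The assignment $\varphi\mapsto\varphi^\flat$ gives isomorphisms
\[
  \Cfb(\Sigma)\cong\Hom_V(N,W)\qquad\text{and}\qquad
  \Cfb(\Sigma(0))\cong\Hom_{\le0}(U,W),
\]
under which $\pi$ is restriction from $N$ to $U$.
\end{proposition}
\begin{proof}
We treat the two cases together. Let $\varphi$ be a block, fix $\nu$, and put
$\lambda=\varphi^\flat(\nu)$. Given $\sigma\in\Gamma$, there is $d$ such that
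$f\sigma\in\Gamma_{\le0}$ and $(f\sigma)_Q\nu=0$ whenever $f\in R$ vanishes to
order at least $d$ on $Q$. For these $f$, equation \eqref{eq:ward} reads
\[
  \sum_{\pp\in P}\Res_zf_\pp(z)\,\lambda\bigl(Y_\pp(\sigma,z)\mu\bigr)=0.
\]
Hence $\lambda\in W$ by Lemma~\ref{lem:curves}(ii).

Next, for any $\lambda\in W$ and $\sigma\in\Gamma$, the residues of the form
$\cf\lambda\sigma\mu\,dt$ on $\X$ add up to zero:
\[
  \lambda(\sigma_P\mu)+(\sigma_Q\lambda)(\mu)=0.
\]
So, for any $\varphi$ whose transpose takes values in $W$, condition
\eqref{eq:ward} is equivalent to
\begin{equation}\label{eq:equiv}
  \varphi^\flat(\sigma_Q\nu)=\sigma_Q\,\varphi^\flat(\nu).
\end{equation}
This holds if $\varphi^\flat$ commutes with the modes that occur in $\sigma_Q$.

Conversely, assume \eqref{eq:equiv}, and let $a_{(n)}$ be a mode at $\qq$. Since
$z^n/\iota_\qq h_a\in\C\ls{z}$, Lemma~\ref{lem:curves}(i) provides, for any $e$,
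a function $f\in R$ with
\[
  \iota_\qq(fh_a)\equiv z^n,\qquad
  \iota_{\qq'}(fh_a)\equiv0\quad(\qq'\in Q\setminus\{\qq\})
  \qquad\text{modulo }z^e\C\ps{z^{1/T}}.
\]
Put $\sigma=a\otimes fh_a$. For large $e$, the operator $\sigma_Q$ acts as the
given mode on both $\nu$ and $\varphi^\flat(\nu)$, and $\sigma\in\Gamma_{\le0}$
if the mode has degree $\le0$. Thus $\varphi^\flat$ commutes with the required
modes.
\end{proof}

\subsection{The restriction map}

\begin{theorem}\label{thm:inj}
If each $N^\qq$ is generated by $U^\qq$, then $\pi$ is injective.
\end{theorem}
\begin{proof}
The kernel of an element of $\Hom_V(N,W)$ is stable under all modes. If it
contains $U$, it is all of $N$.
\end{proof}

\begin{theorem}\label{thm:surj}
If $N^\qq=\sfM(U^\qq)$ for each $\qq\in Q$, then $\pi$ is bijective.
\end{theorem}
\begin{proof}
It remains to extend a given $\Phi\in\Hom_{\le0}(U,W)$ to $N$. We replace
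$U^\qq$ by $N^\qq$ in the source of $\Phi$ for one $\qq$ at a time. Fix vectors
in all the other factors. What is left is a map $U^\qq\to W$ commuting with the
modes of degree $\le0$ at $\qq$. By Theorem~\ref{thm:module} and the universal
property, it extends uniquely to a homomorphism $N^\qq\to(W,Y_\qq)$. By
uniqueness, the extension is multilinear in the fixed vectors, so it defines an
extension $\Phi'$ of $\Phi$.

Let $\alpha$ be a mode at another branch point that commutes with $\Phi$. Since
$\alpha$ commutes with $Y_\qq$, both $\alpha\Phi'$ and $\Phi'\alpha$ are
homomorphisms in the factor $N^\qq$. They agree on $U^\qq$, so they are equal.
After all points of $Q$ have been treated, we have an element of $\Hom_V(N,W)$.
\end{proof}

Recall that $V$ is \textbf{$g$-rational} if every admissible $g$-twisted module
is a direct sum of irreducible admissible modules. An irreducible module is
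graded so that its bottom level is nonzero.

\begin{corollary}\label{cor:rational}
If $V$ is $g_\qq$-rational and $N^\qq$ is irreducible for each $\qq\in Q$, then
$\pi$ is bijective.
\end{corollary}
\begin{proof}
The canonical map $\sfM(U^\qq)\to N^\qq$ is graded, surjective, and bijective in
degree $0$. Its kernel has a complementary graded submodule. That submodule
contains $U^\qq$, so it is all of $\sfM(U^\qq)$. Thus $N^\qq\cong\sfM(U^\qq)$,
and Theorem~\ref{thm:surj} applies.
\end{proof}

This proves Theorem~\ref{thm:main}. We end by showing that an unramified point
is needed.

\begin{example}\label{eg:empty}
Allow $P=\emptyset$. Let $G$ be trivial, let $Q$ consist of $n\ge3$ points of
$\PP^1$, and let $V=L(\frac12,0)$ be the Ising VOA, which is rational. Attach
$L(\frac12,\frac1{16})$ to each point. If a constrained section has top weight
$k$, its top component is a nonzero section of
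$V_k\otimes\Omega^{\otimes(1-k)}$ \cite[\S6.5]{FBZ} of order at least $k-1$ at
each point of $Q$. The line bundle has degree $2(k-1)$, so $k\le1$. As $V_1=0$,
the section is $\vac$ times a $1$-form, and it acts as zero by the residue
theorem. Hence $\Cfb(\Sigma(0))=U^*$ has dimension $1$. By the Ising fusion
rules \cite{Wang} and factorization \cite{NT}, the space $\Cfb(\Sigma)$ has
dimension $0$ for $n=3$ and dimension $2$ for $n=4$. So both surjectivity and
injectivity can fail.
\end{example}

\end{document}
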